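# A Tight Logarithmic Bound for Controlling Paths in Acyclic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $S$ of coordinates *controls* a feasible set $X\subseteq\mathbb R^E$ if linear tolls on $S$ can make any solution optimal for any objective from a given class. It *identifies* $X$ if no two solutions agree on $S$. Klimm and Matuschke showed that these notions coincide for convex and for binary sets. For the $s$-$t$-paths of a directed acyclic graph with $m$ arcs, they approximated the smallest such set within $\sqrt m$ and excluded factors below $2$ under the unique games conjecture.

We show that the right order is $\log m$. We give an $O(\log m)$-approximation, which also handles weights, and prove that an $\Omega(\log m)$ factor is $\mathsf{NP}$-hard already without weights. The same bounds follow for tracking shortest paths in undirected graphs. We also characterize the controlling sets of an arbitrary feasible set, and thereby extend the equivalence with identification to all integrally convex sets.

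## 1 Introduction

Suppose that a system settles in a state of $X\subseteq\mathbb R^E$ that minimizes a cost function $c$ from a class $\mathcal C$. A designer who has equipped the elements of $S\subseteq E$ with toll devices can change the objective to
$$c(x)+\sum_{e\in S}\gamma_ex_e .$$
The set $S$ is *controlling* if, for every $c\in\mathcal C$ and every $x^*\in X$, some $\gamma\in\mathbb R^S$ makes $x^*$ a minimizer. It is *identifying* if any two distinct states differ on $S$. Klimm and Matuschke [2026] introduced this model and related the two notions.

A basic example is the choice of an $s$-$t$-path in a digraph $G=(V,E)$. Here $X$ is the set $X^{\rm path}$ of incidence vectors of such paths, and its controlling and identifying sets agree. For general digraphs, Klimm and Matuschke proved that approximating the smallest identifying set within $|E|^{1-\varepsilon}$ is $\mathsf{NP}$-hard. For flows, matroids and explicitly listed solutions, they gave exact or asymptotically best possible algorithms. The remaining case is that of paths in a directed acyclic graph (DAG), where their bounds are $2-\varepsilon$ and $\sqrt{|E|}$.

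### 1.1 Our results

In §3, we characterize controlling sets without any assumption on $X$ (Theorem 3.1). As a consequence, identification and control coincide for integrally convex sets. These include all binary sets, integral flows and integral polymatroid bases.

In §4, we prove our main result: **the best approximation ratio for controlling $s$-$t$-paths in a DAG is $\Theta(\log|E|)$, unless $\mathsf P=\mathsf{NP}$.** Theorem 4.1 gives the ratio $2+2\ln(|V||E|)$ for arbitrary non-negative weights. Theorem 4.2 gives the matching lower bound for unit weights, by a deterministic polynomial-time reduction. We do not determine the leading constant.

### 1.2 Significance

The earlier algorithm returns a set that identifies all $s$-$t$-flows. Such a set may have to be quadratically larger than one that identifies the paths [Klimm and Matuschke 2026], so that approach cannot beat $\Theta(\sqrt{|E|})$. Our algorithm works with the paths directly and allows installation costs to vary between arcs.

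The lower bound does not come from a direct encoding of Set Cover. Once sets are represented by paths that share arcs, one can switch from one path to another, and all the resulting paths must be identified too. To afford this, we construct hard covering instances with a logarithmic gap inside DAGs of bounded degree and logarithmic depth.

### 1.3 Related Work

The closest work is that of Klimm and Matuschke [2026]. Their lower bound is a reduction from Vertex Cover. A recent preprint on that problem [OpenAI 2026] would remove the unique games assumption, but leaves the factor at $2$.

The node version for shortest paths in undirected graphs is called *Tracking Shortest Paths*. Banik, Katz, Packer and Simakov [2020] proved it $\mathsf{APX}$-hard and gave a $2$-approximation for planar graphs. Bilò et al. [2020] obtained an $\tilde O(\sqrt{|V|})$-approximation, even for several terminal pairs. Banik, Choudhary, Raman and Saurabh [2020] studied its parameterized complexity through DAGs. Tracking *all* paths of an undirected graph is a different problem and has a constant-factor approximation [Blažej et al. 2021]. That algorithm, like ours, selects paths of length at least $1/2$ in an LP solution.

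Our reduction borrows several ideas. Hardness against list assignments was studied by Barto and Kozik [2022]. We use long codes [Bellare et al. 1998] with Fourier-analytic decoding in the style of Håstad [2001]. Splitting labels at random between the two sides of a projection game goes back to Lund and Yannakakis [1994]. Claims B.1 and B.2 are related to reverse hypercontractivity [Mossel et al. 2006] and to the study of powers of a triangle by Dinur, Friedgut and Regev [2008]. Kun [2013] used expanders to remove short cycles from constraint systems deterministically.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. The symbol $\log$ denotes the binary logarithm and $\log^{(j)}$ its $j$-fold iterate. The *density* of a subset of a finite set is its relative size. A *multitree* is a DAG with at most one $u$-$v$-path for all nodes $u,v$.

We always discard arcs and nodes that lie on no $s$-$t$-path. The following fact underlies the verification algorithm of Klimm and Matuschke.

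**Lemma 2.1.** *In a DAG, $S$ is identifying for $X^{\rm path}$ if and only if $(V,E\setminus S)$ is a multitree.*

*Proof.* Two distinct $u$-$v$-paths avoiding $S$ extend, by a common prefix and suffix, to two $s$-$t$-paths that agree on $S$. Conversely, two distinct $s$-$t$-paths that agree on $S$ traverse their arcs of $S$ in the same order. These arcs cut both paths into segments with matching endpoints, and some pair of segments differs. ∎

A *$\lambda$-expander* is a regular multigraph whose normalized adjacency operator has norm at most $\lambda$ on functions of mean zero. Such graphs, of degree ${\rm poly}(1/\lambda)$, can be constructed in polynomial time on any number of nodes [Hoory et al. 2006]. Applying the operator to an indicator function gives the following.

**(E)** If a set has density at least $\eta$, then the nodes without a neighbor in it have density at most $\lambda^2/\eta$.

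## 3 Characterization of Controlling Sets

For $x\in X$, let $K_x$ be the closed convex cone generated by $X-x$. A vector $g$ is a *subgradient* of $c$ at $x$ if $c(y)\ge c(x)+g^\top(y-x)$ for all $y\in X$. We regard $\mathbb R^S$ as a subspace of $\mathbb R^E$.

**Theorem 3.1.** *Let $X\subseteq\mathbb R^E$ be non-empty and let $\mathcal C$ contain all linear functions. Then $S$ is controlling if and only if*

1. *every $c\in\mathcal C$ has a subgradient at every $x\in X$, and*
2. *no cone $K_x$ contains a non-zero vector that vanishes on $S$.*

*Proof.* A point $x$ minimizes $c(y)+\gamma^\top y$ exactly if $-\gamma$ is a subgradient at $x$, so (1) is necessary. Let $d\in K_x\setminus\{0\}$ vanish on $S$, and take $c(y)=-d^\top y$. If $\gamma\in\mathbb R^S$ made $x$ optimal, we would have $0\le(\gamma-d)^\top d=-\|d\|^2$. So (2) is necessary.

Conversely, let $K_x^*=\{h:h^\top d\ge0\text{ for all }d\in K_x\}$. By (2), the convex cone $K_x^*+\mathbb R^S$ has dual cone $\{0\}$. It is therefore dense in $\mathbb R^E$ and, being convex, equal to $\mathbb R^E$. Write a subgradient of $c$ at $x$ as $h-\gamma$ with $h\in K_x^*$ and $\gamma\in\mathbb R^S$. Then $c(y)-c(x)+\gamma^\top(y-x)\ge h^\top(y-x)\ge0$ for all $y\in X$. ∎

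Condition (1) says that $E$ itself is controlling. It is automatic for binary $X$ and for restrictions of convex functions on $\mathbb R^E$. It is needed also in the convex setting, as $-\sqrt x$ on $[0,1]$ shows.

A set $X\subseteq\mathbb Z^E$ is *integrally convex* if every $y\in{\rm conv}(X)$ is a convex combination of points $x\in X$ with $\|x-y\|_\infty<1$; see Murota [2003].

**Corollary 3.2.** *In Theorem 3.1, suppose that (1) holds and that $X$ is convex or integrally convex. Then $S$ is controlling if and only if it is identifying.*

*Proof.* Condition (2) implies that $S$ is identifying. For the converse, let $d\in K_x\setminus\{0\}$ vanish on $S$. If $X$ is convex, then $d$ is parallel to ${\rm aff}(X)$, so it is a multiple of the difference of two points of $X$.

Let $X$ be integrally convex. Points of ${\rm conv}(X)$ near $x$ are convex combinations of points of $X$ within $\ell_\infty$-distance $1$ of $x$. Thus the cone generated by $X-x$ is finitely generated and hence closed. It follows that $x+\varepsilon d\in{\rm conv}(X)$ for some $\varepsilon>0$. By integral convexity, this point is a convex combination of points of $X$ that agree with $x$ on $S$. One of them differs from $x$. ∎

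## 4 Controlling $s$-$t$-Paths in Directed Acyclic Graphs

**Theorem 4.1.** *Given a DAG $G=(V,E)$, nodes $s,t$ and weights $w\in\mathbb Q_+^E$, a minimum-weight identifying set for $X^{\rm path}$ can be approximated in polynomial time within $2+2\ln(|V||E|)$. It can also be approximated within $O(\log(\kappa+2))$, where $\kappa$ is the minimum size of an identifying set.*

**Theorem 4.2.** *There is a constant $c_0>0$ such that approximating the minimum size of an identifying set for $X^{\rm path}$ in a DAG within $c_0\log|E|$ is $\mathsf{NP}$-hard.*

We note one consequence before giving the proofs. Tracking Shortest Paths asks for the fewest nodes of a simple undirected graph whose intersections with the shortest $s$-$t$-paths are pairwise distinct.

**Corollary 4.3.** *Unless $\mathsf P=\mathsf{NP}$, the best approximation ratio for Tracking Shortest Paths is $\Theta(\log|V|)$.*

*Proof.* For the upper bound, take the DAG of shortest $s$-$t$-paths, split every node into an arc of weight $1$, and give all other arcs a prohibitive weight.

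For the lower bound, subdivide the arcs of a DAG so that each joins two consecutive layers. This preserves the optimum. Pass to the line digraph, attach a new source and sink to its first and last layer, and forget the orientations. The shortest paths of the result correspond to the $s$-$t$-paths of the DAG, with nodes in the role of arcs. ∎

### 4.1 A logarithmic approximation

*Proof of Theorem 4.1.* By Lemma 2.1, the following linear program is a relaxation:
$$\min\{w^\top z: z\ge0,\ z(P)+z(Q)\ge1\text{ for all distinct paths }P,Q\text{ with the same endpoints}\}.$$
Its constraints can be separated by computing the two shortest $u$-$v$-paths for all $u,v$ by dynamic programming. So we can find an optimal $z$ in polynomial time.

Call a path $P$, possibly without arcs, *short* if $z(P)<1/2$. By feasibility, there is at most one short $u$-$v$-path for each pair $u,v$. Call a path *critical* if it is not short but becomes short when its last arc is removed. A critical path is determined by its first node and its last arc. Hence there are at most $|V||E|$ critical paths, and we can list them.

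The vector $2z$ is a fractional hitting set for the critical paths. The greedy algorithm [Chvátal 1979] therefore finds a hitting set $S$ of weight at most $(1+\ln(|V||E|))\cdot2w^\top z$. Every path that is not short has a critical prefix, so all paths avoiding $S$ are short. Thus $(V,E\setminus S)$ is a multitree, and $S$ is identifying.

For the second guarantee, we use the bound $\mu:=|E|-|V|+1\le\kappa(\kappa+1)/2$ of Klimm and Matuschke [2026, §§4.1–4.2]. Whenever a node has in-degree and out-degree $1$, merge its two arcs into one arc of the smaller weight. This preserves $\mu$ and the optimum. Afterwards all nodes except $s,t$ have degree at least $3$, so $|V|\le2\mu+2$ and $|E|\le3\mu+1$. Now run the algorithm above. ∎

### 4.2 A matching lower bound

We use two auxiliary problems.

A *clause system* with domain $[k]$ and arity $r$ has a set $Y$ of $M$ variables and a family of *clauses* $(y_1,A_1;\dots;y_r,A_r)$, where $y_i\in Y$ and $A_i\subsetneq[k]$. It has *load* $\Delta\ge1$ if there are at most $\Delta M$ clauses. A *list assignment* $B$ gives each variable $y$ a set $B_y\subseteq[k]$, and its size is $\sum_y|B_y|$. A clause *traps* $B$ if $B_{y_i}\subseteq A_i$ for all $i$.

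The system is *satisfiable* if some list assignment consisting of singletons is trapped by no clause. It is *$\delta$-robust* if every list assignment of size at most $\delta kM$ is trapped by some clause.

Throughout, $\varphi$ is a 3-CNF formula of sufficiently large size $n$. The next lemma is proved in Appendix B.

**Lemma 4.4.** *There are constants $r\in\mathbb N$ and $\delta,\varepsilon_0>0$ with the following property. Given $\varphi$ and a positive multiple $k$ of $12$ in one of the ranges below, one can compute in time ${\rm poly}(n)$ a clause system with domain $[k]$ and arity $r$. It is satisfiable if $\varphi$ is satisfiable, and $\delta$-robust otherwise. Its load is*

- *(a) $2^{O(k\log^2k)}$ if $k\le(\log n)^{\varepsilon_0}$;*
- *(b) $2^{O(k)}$ if $k\le2\log^{(5)}n$.*

A *path system* $H$ is a DAG with a set of *marked* nodes and a family of paths, called *demands*, each containing a marked node. We use the following notation:

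- $\tau(H)$ is the minimum number of marked nodes meeting all demands.
- $d(H)$, the *depth*, is the largest number of nodes on any path of the DAG.
- $\ell(H)$ is the largest number of marked nodes on any path of the DAG.

We call $H$ *binary* if all in-degrees and out-degrees are at most $2$. The reduction consists of four transformations, which are proved in Appendix A. Each takes time polynomial in its input size and in $2^{d}$, where $d$ bounds the depths of the path systems involved.

**Claim 4.5.** *From a binary path system $H$ and a clause system with parameters $k,r,M,\Delta$, one can construct a binary path system $H'$ with*
$$\ell(H')\le rk\,\ell(H),\qquad d(H')\le d(H)+O\big(\ell(H)(k+\log\Delta)\big).$$
*If the clause system is satisfiable, then $\tau(H')\le rM\,\tau(H)$. If it is $\delta$-robust, then $\tau(H')\ge\frac12\delta kM\,\tau(H)$.*

**Claim 4.6.** *From a binary path system $H$, one can construct a path system $H'$ with all nodes marked, out-degrees at most $8$, $d(H')\le d(H)$, and $\tau(H)/8\le\tau(H')\le\tau(H)$.*

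**Claim 4.7.** *From a path system $H$ with all nodes marked and out-degrees at most $8$, one can construct an integer $N\ge1$ and a path system $H'$ on a multitree, with all nodes marked, $d(H')\le d(H)$, and $N\tau(H)/4\le\tau(H')\le N\tau(H)$.*

**Claim 4.8.** *From a path system $H$ on a multitree with all nodes marked, one can construct an integer $J\ge1$ and a DAG with nodes $s,t$ whose smallest identifying set has size between $J^2\tau(H)$ and $J^2(\tau(H)+1)$.*

*Proof of Theorem 4.2.* We apply Claim 4.5 a constant number of times with decreasing domain sizes. The later rounds absorb the factor $\log^2k$ lost in Lemma 4.4(a).

Let $L_j=\log^{(j)}n$, fix an integer $h>1/\varepsilon_0$, and put $L=(L_1/(L_2L_3L_4L_5)^2)^{1/h}$. Obtain $k_1,\dots,k_{h+8}$ by rounding the numbers
$$\underbrace{L,\dots,L}_{h},\ L_2,L_2,\ L_3,L_3,\ L_4,L_4,\ L_5,L_5$$
up to multiples of $12$. Their product is $\Theta(\log n)$. For each $j$, construct a clause system for $\varphi$ with domain $[k_j]$, with $M_j$ variables and load $\Delta_j$. Use Lemma 4.4(b) for the last two indices and Lemma 4.4(a) for all others.

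For $j\le h+6$, we have $\log^2k_j=O(k_{j+1}\cdots k_{h+8})$. Consequently, for every $j$,
$$k_1\cdots k_{j-1}\,(k_j+\log\Delta_j)=O(\log n).\tag{1}$$

Start with a single marked node, which is also the only demand. Apply Claim 4.5 with the $h+8$ clause systems in order. By (1), the resulting system $H$ has depth $O(\log n)$, so it is constructed in polynomial time. Let
$$W=\prod_jrM_j,\qquad g=\prod_j\frac{\delta k_j}{2r}=\Omega(\log n).$$
Then $\tau(H)\le W$ if $\varphi$ is satisfiable, and $\tau(H)\ge gW$ otherwise.

Now apply Claims 4.6, 4.7 and 4.8. In polynomial time, we obtain a DAG with $|E|=n^{O(1)}$ arcs. Its smallest identifying set has size at most $2J^2NW$ if $\varphi$ is satisfiable, and at least $gJ^2NW/32$ otherwise. The ratio of these bounds is $g/64=\Omega(\log|E|)$. ∎

# Appendix

## A Claims used in the proof of Theorem 4.2

*Proof of Claim 4.5.* Call a variable *frequent* if it occurs more than $4r\Delta/\delta$ times in clauses. There are at most $\delta M/4$ frequent variables. We *retain* the clauses that contain none of them. Fix a constant-degree $\lambda$-expander on $Y$ with $\lambda^2\le\delta/16$.

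We first build a gadget. It has an *entry* and an *exit* for each $y\in Y$. For each $i\in[r]$ and $y\in Y$, it has a *track* $(i,y)$. This is a path $p_0,\dots,p_k$ together with, for each $a\in[k]$, a detour from $p_{a-1}$ to $p_a$ through a node $(i,y,a)$. Only the detour nodes are marked. We add the following links:

- from entry $y$ to the start of track $(1,y')$, and from the end of track $(r,y')$ to exit $y$, whenever $y$ and $y'$ are adjacent in the expander;
- from the end of track $(i,y_i)$ to the start of track $(i+1,y_{i+1})$, for every retained clause and every $i<r$.

The links are realized by binary out-trees at their tails and binary in-trees at their heads. The gadget is then binary and has depth $O(k+\log\Delta)$. Each of its paths contains at most $rk$ marked nodes.

An entry-exit path is *valid* if, for some retained clause, it traverses the tracks $(1,y_1),\dots,(r,y_r)$ and its marked nodes are exactly the $(i,y_i,a)$ with $a\notin A_i$. The gadget has two properties.

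(i) *If the clause system is satisfiable, then $rM$ marked nodes meet all valid paths.* Take all $(i,y,a)$ with $B_y=\{a\}$, where $B$ is an untrapped assignment of singletons.

(ii) *Suppose that the clause system is $\delta$-robust, and let $Z$ be a set of at most $\delta kM/2$ marked nodes. Then any set $I$ of at least $M/2$ entries reaches at least $M/2$ exits by valid paths avoiding $Z$.*

Suppose that the set $O$ of unreached exits has size at least $M/2$. Put $B_y=[k]$ if $y$ is frequent, has no neighbor in $I$, or has no neighbor in $O$. By (E), this concerns at most $\delta M/2$ variables. For all other variables, put $B_y=\{a:(i,y,a)\in Z\text{ for some }i\}$.

Then $B$ has size at most $\delta kM$, so some clause traps it. Since $A_i\ne[k]$, this clause is retained and all its variables have neighbors in $I$ and in $O$. It yields a valid path from $I$ to $O$ avoiding $Z$. This contradiction proves (ii).

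To obtain $H'$, replace each marked node of $H$ by a copy of the gadget. Replace each unmarked node by $M$ unmarked nodes indexed by $Y$, which serve as both entries and exits. Replace each arc $(v,v')$ by the $M$ arcs from exit $y$ of $v$ to entry $y$ of $v'$. The new demands are the paths that follow a demand of $H$ and cross each gadget on it along a valid path. The bounds on the degrees, on $\ell$ and on $d$ follow, and (i) gives the upper bound on $\tau(H')$.

In the robust case, let a set $Z$ of marked nodes meet all demands of $H'$. Consider the marked nodes of $H$ whose gadgets contain more than $\delta kM/2$ nodes of $Z$. If a demand of $H$ avoided them, repeated use of (ii) along it would produce a demand of $H'$ avoiding $Z$. So there are at least $\tau(H)$ such nodes. ∎

*Proof of Claim 4.6.* Let $T$ be a complete binary tree of height $h$, where $h$ is minimal with $2^h>2|V(H)|$. The nodes of $H'$ are the pairs $(v,x)\in V(H)\times V(T)$. There is an arc from $(v,x)$ to $(v',x')$ if $(v,v')$ is an arc of $H$ and $x,x'$ are equal or adjacent in $T$.

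A path is a demand if it projects to a demand of $H$ and its second coordinate is the root whenever its first coordinate is marked in $H$. The degree and depth bounds are immediate. Taking root copies shows $\tau(H')\le\tau(H)$.

Let $Z$ be a smallest set meeting all demands of $H'$, so $|Z|\le|V(H)|$. Choose a uniformly random root-leaf path $x_0,\dots,x_h$ in $T$. Each $(v,x_j)\in Z$ *spoils* the nodes of $H$ that reach $v$, or are reached from $v$, by at most $j$ arcs. There are at most $2^{j+2}$ such nodes.

A tree node of depth $j$ lies on the random path with probability $2^{-j}$. Hence the expected number of spoiled nodes is at most $4|Z|$. Moreover, $Z$ contains a pair $(v,x_h)$ with probability less than $1/2$. By Markov's inequality, we can fix a path for which there is no such pair and at most $8|Z|$ nodes are spoiled.

Suppose that $8|Z|<\tau(H)$. Then some demand $v_1,\dots,v_p$ of $H$ has no spoiled marked node. Define
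$$h_i=\max\big(\{0\}\cup\{j+1-|i-i'|:(v_{i'},x_j)\in Z\}\big).$$
We have $0\le h_i\le h$ and $|h_i-h_{i+1}|\le1$. If $h_i>0$, then $v_i$ is spoiled and therefore unmarked. So the nodes $(v_i,x_{h_i})$ form a demand of $H'$. None of them lies in $Z$, since that would give $h_i\ge h_i+1$. This is a contradiction. ∎

*Proof of Claim 4.7.* We use the graphs of Lubotzky, Phillips and Sarnak [1988]. For each prime $p\equiv1\pmod{20}$, the group $\Gamma={\rm PSL}_2(\mathbb F_p)$ has an explicit $6$-regular Cayley graph, with generators $a^{\pm1},b^{\pm1},c^{\pm1}$, that is a $(\sqrt5/3)$-expander of girth at least $2\log_5p$.

By (E), applied to a power of this graph, there is an absolute constant $q$ such that every subset of density at least $1/2$ has at least $3/4$ of $\Gamma$ at distance less than $q$. Let $U$ be the set of reduced words of length less than $q$ in the free group on $a,b,c$. For $i\in[8]$, let $g_i=a^qb^{q+i}a^q$.

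In the free group, a product $u_1g_{i_1}\cdots u_jg_{i_j}$ with $u_1,\dots,u_j\in U$ determines all its factors. Indeed, $u_1a^q$ reduces to a word ending in $a$, and each $a^qu_la^q$ reduces to a word beginning and ending in $a$. Each of these words has fewer than $q$ letters $b$. Thus the maximal runs of more than $q$ letters $b$ in the reduced product reveal $i_1,\dots,i_j$, and the remaining pieces reveal $u_1,\dots,u_j$.

Choose $p=2^{O(d(H))}$ so that the girth exceeds $2(4q+8)d(H)$. Such a prime exists by the prime number theorem for arithmetic progressions. Distinct products with $j\le d(H)$ then remain distinct in $\Gamma$. Put $N=|\Gamma|$.

The nodes of $H'$ are the pairs $(v,z)\in V(H)\times\Gamma$. If $(v,v')$ is the $i$-th arc leaving $v$, add arcs from $(v,z)$ to $(v',zug_i)$ for all $z\in\Gamma$ and $u\in U$. The endpoints of a path determine the product of its labels, and hence the path. So $H'$ is a multitree. Its demands are all paths that project to demands of $H$. Clearly $\tau(H')\le N\tau(H)$.

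Let $Z$ meet all demands of $H'$. Suppose that $Z$ contains fewer than $N/4$ copies of every node on some demand of $H$. Along an arc of $H$, any $N/2$ copies of the tail have at least $3N/4$ copies of the head as out-neighbors. By induction, at least $N/2$ copies of each node on the demand can be reached along it while avoiding $Z$, a contradiction. Hence $|Z|\ge N\tau(H)/4$. ∎

*Proof of Claim 4.8.* Split every node of $H$ into an arc, and let each demand include the arcs of its endpoints. The graph remains a multitree. The minimum number of arcs meeting all demands is $\tau:=\tau(H)$, because an original arc can be exchanged for the arc of its tail.

For each demand, say from $u$ to $v$, add $|V(H)|$ pairs of new nodes $p,p'$ with arcs $(p,u)$, $(v,p')$ and $(p,p')$. Call the resulting DAG $D$.

Exactly $\tau$ arc deletions are needed to make $D$ a multitree. Fewer deletions leave some demand and one of its new triples of arcs intact, which gives two $p$-$p'$-paths. Conversely, the only node pairs joined by two paths in $D$ are the new pairs $p,p'$, and the second path contains the corresponding demand.

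Let $J=|V(D)|$ and take copies $D_{ij}$ of $D$ for $i,j\in[J]$. For each source of $D$ and each $i$, merge its copies in $D_{i1},\dots,D_{iJ}$. For each sink and each $j$, merge its copies in $D_{1j},\dots,D_{Jj}$. Add a node $s$ with arcs to all sources and a node $t$ with arcs from all sinks. This adds at most $J^2$ arcs, and every arc lies on an $s$-$t$-path.

By Lemma 2.1, an identifying set contains at least $\tau$ arcs of each $D_{ij}$. Conversely, delete the arcs at $s$ and $t$ and an optimal set in each copy. Every remaining path with at least one arc lies in a single copy. Its endpoints determine that copy, since the first node determines $i$ and the last determines $j$. So the remaining graph is a multitree. ∎

## B Proof of Lemma 4.4

The *value* of a constraint satisfaction instance is the largest fraction of constraints that a labeling satisfies. An instance for $\varphi$ has *error* $\sigma$ if its value is $1$ when $\varphi$ is satisfiable and at most $\sigma$ otherwise. We use two PCP theorems. In both, the instance is computed deterministically in time ${\rm poly}(n)$.

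**(P1)** There are constants $q,C$ such that, for $1/\log n\le\sigma\le1/2$, there is an instance with error $\sigma$, constraints on $q$ variables, and an alphabet $[R]$ with $2\le R\le\sigma^{-C}$. See Raz and Safra [1997] and Dinur et al. [2011]; the range of $\sigma$ is summarized by Dinur, Harsha and Kindler [2015, §1].

**(P2)** For $1/\log\log n\le\sigma\le1/2$, there is a Label Cover instance with error $\sigma$ on a biregular bipartite graph with degrees ${\rm poly}(1/\sigma)$ and alphabets of size at most $2^{{\rm poly}(1/\sigma)}$. Each edge $e=(u,w)$ requires that a given map $\pi_e$ send the label of $u$ to the label of $w$. See Moshkovitz and Raz [2010, Theorem 11], in the form stated by Rubinstein [2016, Theorem 2.2].

The two parts below have different arities and values of $\delta$. We obtain common constants by repeating entries of clauses and taking the smaller $\delta$.

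### B.1 Proof of part (a)

**Claim B.1.** *Let $R\ge2$ and $\theta=2^{-k-2}$. In time $2^{O(R+k\log^2R)}$, one can construct a set $\Omega\subseteq\mathbb Z_3^R$ of size $2^{O(k\log^2R)}$ with two properties. Every $\omega\in\Omega$ has at most $\rho=O(k\log R)$ zero coordinates. Every $F\subseteq\mathbb Z_3^R$ of density at least $\theta$ contains points $z$ and $z+\omega$ with $\omega\in\Omega$.*

*Proof.* First consider one coordinate. Let $z$ be uniform in $\mathbb Z_3$. Independently, let $\omega$ be uniform in $\mathbb Z_3$ with probability $1/R$, and uniform in $\{1,2\}$ otherwise. We show that, for some integer $p=O(\log R)$ and all $f,g:\mathbb Z_3\to\mathbb R_+$,
$$\mathbb E[f(z)^pg(z+\omega)^p]\ge(\mathbb Ef\cdot\mathbb Eg)^p.\tag{2}$$

We may normalize both means to $1$. Write $f(z)=1+a$ and $g(z+\omega)=1+b$, and let $\nu=\mathbb Ea^2+\mathbb Eb^2$. Averaging over $\omega$ multiplies functions of mean zero by $-(1-1/R)/2$, so $\mathbb E[ab]\ge-\nu/4$. Since $|a|,|b|\le\sqrt{3\nu}$, for $\nu\le1$ we get
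$$\mathbb E[(1+a)^3(1+b)^3]=1+3\nu+9\,\mathbb E[ab]+O(\nu^{3/2})\ge1+\tfrac34\nu-O(\nu^{3/2}).$$
This is at least $1$ if $\nu\le\nu_0$, for an absolute constant $\nu_0>0$. In that case Jensen's inequality gives (2) for all $p\ge3$.

If $\nu>\nu_0$, the case in which $\omega$ is uniform in $\mathbb Z_3$ alone contributes
$$R^{-1}\,\mathbb Ef^p\,\mathbb Eg^p\ge R^{-1}(1+\nu_0)^{p/2}.$$
This is at least $1$ for a suitable $p=O(\log R)$, which proves (2).

Now draw $z,\omega\in\mathbb Z_3^R$ with independent coordinates as above, and reveal the coordinates in order. By (2), the $p$-th power of the product of the conditional probabilities of $z\in F$ and $z+\omega\in F$ is a submartingale. Hence
$$\Pr[z\in F,\ z+\omega\in F]\ge\theta^{2p}=:4\varepsilon .$$

The number $Z$ of zeros of $\omega$ satisfies $\mathbb E2^Z=(1+\frac1{3R})^R\le2$. With $\rho=\lceil\log(1/\varepsilon)\rceil$, we get $\Pr[Z>\rho]\le2\varepsilon$. So there is a set $L$ of at most $\rho$ coordinates such that the displayed probability is at least $2\varepsilon$ when $\omega$ is zero on $L$ and uniform in $\{1,2\}$ elsewhere.

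Choose a multiset $\Omega_0$ of $O(R/\varepsilon^2)$ points of $\{1,2\}^R$ on which every character of $\mathbb Z_3^R$ has mean within $\varepsilon$ of its mean on $\{1,2\}^R$. It exists by Hoeffding's inequality, and the method of conditional probabilities finds it in time ${\rm poly}(3^R/\varepsilon)$ [Raghavan 1988]. Let $\Omega$ consist of all vectors obtained from members of $\Omega_0$ by setting at most $\rho$ coordinates to zero.

For any distribution of $\omega$, the displayed probability equals $\sum_\chi|\widehat{1_F}(\chi)|^2\,\mathbb E\chi(\omega)$, and the coefficients sum to at most $1$. Composing a character with the map that zeroes $L$ gives another character. So drawing $\omega$ from $\Omega_0$ and zeroing $L$ leaves a probability of at least $\varepsilon>0$. ∎

**Regularization.** Apply (P1) with $\sigma=k^{-c}$. Since $\rho=O(ck\log k)$, a sufficiently large constant $c$ ensures $4\sigma<\rho^{-q}$ for all $k\ge12$. We have $R=k^{O(1)}$. For sufficiently small $\varepsilon_0$, the condition $k\le(\log n)^{\varepsilon_0}$ gives $\sigma\ge1/\log n$ and makes $k^R$ and $2^{O(k\log^2R)}$ polynomial in $n$.

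After adding dummy variables if necessary, each constraint reads $q$ distinct variables. We apply the standard degree reduction. Create a new variable for each occurrence of an old one. On the occurrences of each old variable, place a $\lambda$-expander with $\lambda=\sigma/(q\sqrt R)$, all of the same degree $D=k^{O(1)}$. Replace each constraint by the $D^q$ constraints obtained by moving each of its occurrences to a neighbor. Every new variable lies in exactly $D^q$ constraints, and satisfiability is preserved.

Fix a labeling of the new variables. Let $\mu_v$ be the distribution of labels on the occurrences of $v$, and let $\mu_o$ be the distribution on the neighbors of an occurrence $o$ of $v$. Expansion gives $\mathbb E_o\|\mu_o-\mu_v\|_2^2\le\lambda^2$, so $\mathbb E_o\|\mu_o-\mu_v\|_1\le\lambda\sqrt R$. Labeling each old variable independently according to $\mu_v$ shows that the new error is at most $\sigma+q\lambda\sqrt R=2\sigma$. We work with the new instance from now on.

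**Construction.** The clause system has a variable $(v,x)$ for each variable $v$ of the instance and each $x\in[k]^R$.

For each $A\subseteq[k]$ of size $k/3$, fix a free action of $\mathbb Z_3$ on $[k]$ in which $A$ meets every orbit exactly once. Write $x+_A\omega$ for the coordinatewise action of $\omega\in\mathbb Z_3^R$. If the $a$-th coordinates of $x$ and $x+_A\omega$ both lie in $A$, then $\omega_a=0$.

Let $\eta=\theta/|\Omega|$ and fix an $(\eta/q)$-expander on $[k]^R$. For each constraint, on variables $v_1,\dots,v_q$, consider all choices of

- sets $A_1,\dots,A_q$ of size $k/3$;
- vectors $\omega^1,\dots,\omega^q\in\Omega$ such that no satisfying tuple $(a_1,\dots,a_q)$ has $\omega^i_{a_i}=0$ for all $i$;
- points $x^1,\dots,x^q$ such that $x^2,\dots,x^q$ are neighbors of $x^1$.

For each choice, add the clause of arity $2q$ that pairs both $(v_i,x^i)$ and $(v_i,x^i+_{A_i}\omega^i)$ with $A_i$, for all $i$. The load is $2^{O(k\log^2k)}$, and the construction takes polynomial time.

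**Satisfiable case.** Given a satisfying labeling $\psi$, assign $\{x_{\psi(v)}\}$ to $(v,x)$. A trapping clause would have $\omega^i_{\psi(v_i)}=0$ for all $i$, which is excluded.

**Unsatisfiable case.** Let $\delta=1/(12q)$, and let $B$ have size at most $\delta kM$. Call $v$ *good* if $|B_{(v,x)}|\le k/3$ for at least half of all $x$. At most a $6\delta$ fraction of the $v$ are not good. By regularity, at least half of the constraints contain only good variables.

For good $v$, there is a set $A_v$ of size $k/3$ such that $F_v=\{x:B_{(v,x)}\subseteq A_v\}$ has density at least $2^{-k-1}=2\theta$. Consider the points $x\in F_v$ with $x+_{A_v}\omega\notin F_v$ for all $\omega\in\Omega$. By Claim B.1, they have density less than $\theta$ in every orbit. Hence there is $\omega^v\in\Omega$ such that
$$F'_v=\{x\in F_v:x+_{A_v}\omega^v\in F_v\}$$
has density at least $\eta$.

Some constraint on good variables $v_1,\dots,v_q$ has no satisfying tuple in the product of the zero sets of the $\omega^{v_i}$. Otherwise, labeling each good $v$ by a random zero coordinate of $\omega^v$ would give value at least $\rho^{-q}/2>2\sigma$.

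By (E), some $x^1\in F'_{v_1}$ has a neighbor $x^i\in F'_{v_i}$ for every $i\ge2$. The clause given by these points, the sets $A_{v_i}$ and the vectors $\omega^{v_i}$ traps $B$. ∎

### B.2 Proof of part (b)

For a function $f$ on a product probability space, let $f=\sum_Tf_T$ be its orthogonal (Efron–Stein) decomposition. The *influence* of coordinate $a$ is ${\rm Inf}_a(f)=\sum_{T\ni a}\|f_T\|_2^2$.

Given $\pi:[R]\to[R]$, define a distribution $\mathcal D_\pi$ on quadruples $(z,z',y,y')$ of points of $\mathbb Z_3^R$. Draw $z$ and $y$ independently and uniformly. For each $b\in[R]$, toss a fair coin and make the following independent choices.

- On heads, $z'_b$ is uniform subject to $z'_b\ne z_b$, and $y'_a$ is uniform for each $a\in\pi^{-1}(b)$.
- On tails, $z'_b$ is uniform, and $y'_a$ is uniform subject to $y'_a\ne y_a$ for each $a\in\pi^{-1}(b)$.

Each of the four points is uniform. For no $a$ are $z_{\pi(a)},z'_{\pi(a)},y_a,y'_a$ all zero.

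**Claim B.2.** *For all $f,g:\mathbb Z_3^R\to[0,1]$,*
$$\mathbb E_{\mathcal D_\pi}[f(z)f(z')g(y)g(y')]\ge(\mathbb Ef\cdot\mathbb Eg)^4-\sum_a{\rm Inf}_{\pi(a)}(f)\,{\rm Inf}_a(g).$$

*Proof.* In step $b=1,\dots,R$, reveal the $b$-th coin, the values $z_b,z'_b$, and the values $y_a,y'_a$ for $a\in\pi^{-1}(b)$. Let $m_1,\dots,m_4$ be the conditional expectations of the four factors before step $b$, and let $m'_1,\dots,m'_4$ be those after it. Each depends only on the revealed coordinates of its own argument.

Let $\nu_i$ be the standard deviation of $m'_i$ given the earlier steps. Put
$$P=m_1m_2,\quad Q=m_3m_4,\quad\alpha=\nu_1\nu_2,\quad\beta=\nu_3\nu_4 .$$

Condition on the earlier steps and on the coin. The products $m'_1m'_2$ and $m'_3m'_4$ are then independent. On tails,
$$\mathbb E(m'_1m'_2)^2=(m_1^2+\nu_1^2)(m_2^2+\nu_2^2)\ge(P+\alpha)^2 .$$
The operator that moves every coordinate to a random different value has norm at most $1/2$ on functions of mean zero. So, on tails, $\mathbb E[m'_3m'_4]\ge Q-\beta/2$. The case of heads is symmetric. Writing $u_+=\max\{u,0\}$ and using the convexity of $u\mapsto u_+^2$, we obtain
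$$\begin{aligned}\mathbb E(m'_1m'_2m'_3m'_4)^2&\ge\tfrac12(P+\alpha)^2(Q-\tfrac\beta2)_+^2+\tfrac12(P-\tfrac\alpha2)_+^2(Q+\beta)^2\\&\ge\Big(PQ+\frac{P\beta+Q\alpha}4-\frac{\alpha\beta}2\Big)_+^2 .\end{aligned}$$

If $\alpha\beta\le PQ$, then $P\beta+Q\alpha\ge2\sqrt{PQ\alpha\beta}\ge2\alpha\beta$, and the last expression is at least $(PQ)^2$. Otherwise it is at least $0\ge(PQ)^2-(\alpha\beta)^2$. In both cases, the squared product loses at most $(\alpha\beta)^2\le\nu_1^2\nu_3^2$ in conditional expectation.

Since $z$ and $y$ are independent, $\mathbb E[\nu_1^2\nu_3^2]=\mathbb E\nu_1^2\cdot\mathbb E\nu_3^2$. By orthogonality,
$$\mathbb E\nu_1^2=\sum_{\max T=b}\|f_T\|_2^2\le{\rm Inf}_b(f),\qquad\mathbb E\nu_3^2=\sum_{\max\pi(T)=b}\|g_T\|_2^2\le\sum_{a\in\pi^{-1}(b)}{\rm Inf}_a(g).$$
The squared product starts at $(\mathbb Ef\cdot\mathbb Eg)^4$, and its final value is at most $f(z)f(z')g(y)g(y')$. Summing the losses proves the claim. ∎

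**Random clauses.** Now let $\theta=2^{-k-1}$, and apply (P2) with $\sigma=\theta^8/4$. Replace each vertex by as many copies as its degree, and each edge by all edges between the respective copies. This preserves the value, as one sees by picking a random copy of each vertex. The new graph is regular of degree $2^{O(k)}$. By duplicating left labels and adding unused right labels, we may take both alphabets to be $[R]$ with $R\le2^{2^{O(k)}}$.

The variables of the clause system are the pairs $(v,x)$, where $v$ is a vertex and $x\in[k]^R$.

For $A\subseteq[k]$ of size $k/4$, define a random map $\Lambda_A$ from $\mathbb Z_3$ to $[k]$. On input $0$, it returns a uniform element of $A$ with probability $3/4$. In all other cases it returns a uniform element of $[k]\setminus A$. A uniform input gives a uniform output. We apply $\Lambda_A$ to vectors coordinatewise, always with fresh randomness.

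A *random clause* for an edge $e=(u,w)$ is drawn as follows. Choose sets $A,A'$ of size $k/4$ independently and uniformly, and draw $(z,z',y,y')$ from $\mathcal D_{\pi_e}$. Output
$$\big((w,\Lambda_Az),A;\ (w,\Lambda_Az'),A;\ (u,\Lambda_{A'}y),A';\ (u,\Lambda_{A'}y'),A'\big).$$

**Satisfiable case.** For a satisfying labeling $\psi$, assign $\{x_{\psi(v)}\}$ to $(v,x)$. A trapping clause would require $z_{\psi(w)}=z'_{\psi(w)}=y_{\psi(u)}=y'_{\psi(u)}=0$. So no clause of positive probability traps this assignment.

**Unsatisfiable case.** Let $B$ have size at most $kM/32$. We show that, for some edge, a random clause traps $B$ with probability at least $\eta:=4^{-k}\theta^8/2=2^{-O(k)}$.

Call $v$ *good* if $|B_{(v,x)}|\le k/4$ for at least half of all $x$. At most a quarter of the vertices are not good, so at least half of the edges have two good ends. For good $v$, choose $A_v$ of size $k/4$ such that $F_v=\{x:B_{(v,x)}\subseteq A_v\}$ has density at least $\theta$. Let $f_v(z)=\Pr[\Lambda_{A_v}z\in F_v]$, so that $\mathbb Ef_v\ge\theta$.

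To bound the influences of $f_v$, consider a function of mean zero on $[k]$. Its averages on $A_v$ and on the complement are $3\xi$ and $-\xi$ for some $\xi$, so its squared norm is at least $3\xi^2$. Averaging it over $\Lambda_{A_v}$ gives the function $(2\xi,-\xi,-\xi)$ on $\mathbb Z_3$, of squared norm $2\xi^2$. Taking tensor products yields $\|(f_v)_T\|_2^2\le(2/3)^{|T|}\|(1_{F_v})_T\|_2^2$. Therefore
$$\sum_a{\rm Inf}_a(f_v)\le\max_{j\in\mathbb N}j(2/3)^j\le1 .$$

We can thus label the good vertices independently, giving $v$ the label $a$ with probability at least ${\rm Inf}_a(f_v)$. The value is at most $\sigma$, so some edge $e=(u,w)$ with good ends satisfies
$$\sum_a{\rm Inf}_{\pi_e(a)}(f_w)\,{\rm Inf}_a(f_u)\le2\sigma=\theta^8/2 .$$
For this edge, $(A,A')=(A_w,A_u)$ with probability at least $4^{-k}$. Given this event, the clause traps $B$ with probability at least $\theta^8/2$ by Claim B.2, as required.

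**Selecting few clauses.** Fix an edge. There are $2^{2k\cdot k^R}$ list assignments to the $2k^R$ variables of its ends. Consider those that a random clause for this edge traps with probability at least $\eta$.

Repeatedly select a clause of positive probability that traps at least an $\eta$ fraction of those not yet trapped. After $\lceil2k\cdot k^R/\eta\rceil$ selections, none remains. The selected clauses of all edges form our clause system. By the two cases above, it is satisfiable if $\varphi$ is satisfiable, and $(1/32)$-robust otherwise. Its load is $2^{O(k)}$, because the graph has degree $2^{O(k)}$.

All probabilities can be computed by enumeration. The time per edge is $2^{O(k\cdot k^R)}$, which is at most a four-fold exponential in $O(k)$. For $k\le2\log^{(5)}n$, this is $n^{o(1)}$. ∎
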